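\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{re}[thm]{Remark}
\newtheorem{exa}[thm]{Example}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\MMV}{\mathsf{MMV}}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fT}{\mathfrak T}
\newcommand{\fA}{\mathfrak A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\bfa}{\mathbf a}
\newcommand{\bfb}{\mathbf b}
\newcommand{\bfk}{\mathbf k}
\newcommand{\bfl}{\mathbf l}
\newcommand{\bfs}{\mathbf s}
\newcommand{\bfB}{\mathbf B}
\newcommand{\bfC}{\mathbf C}
\newcommand{\dch}{\mathrm{dch}}

\title{\bf Integral Bases of Multiple Mixed Values\\ and the Number of Even Summation Indices}
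\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract.}
Xu and Zhao showed that the multiple mixed values (MMVs) of weight $w$ span a $\Q$-vector space of dimension at most $F_w-1$, where $F_w$ is a Fibonacci number. We strengthen this theorem in two ways. First, we give two explicit families of $F_w-1$ MMVs, each of which expresses every MMV of weight $w$ with odd denominators. In the first family the parity of the summation indices changes at most once. In the second, exactly one summation index is odd. Both are bases on the motivic level. Second, for every $0\le j\le w-2$, we prove that the motivic MMVs with at most $j$ even summation indices span a space of dimension exactly $F_w-F_{w-j-2}$, and we give a basis. The main tool is a pair of explicit operators in characteristic two, obtained from the Galois action on the pro-$2$ fundamental group of $\mathbb P^1\setminus\{0,\pm1,\infty\}$.

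\section{Introduction and Notations}

Deligne and Goncharov \cite{DG} proved that the Euler sums, or alternating multiple zeta values, of weight $w$ span a space of dimension at most $F_w$. Here
\[
F_{-1}=0,\qquad F_0=F_1=1,\qquad F_n=F_{n-1}+F_{n-2}.
\]
Deligne \cite{De} showed that this is the exact dimension for motivic Euler sums. This paper concerns the sums obtained by prescribing the parity of each summation index instead of inserting signs.

We fix some notations. A \emph{string} is a finite sequence $\bfs$ of positive integers, each carrying a \emph{signature}, even or odd. An entry of odd signature is written $\check k$ and one of even signature is written $k$. The words ``even entry'' and ``odd entry'' always refer to the signature. The \emph{weight} $|\bfs|$ is the sum of the entries, and $\bfs$ is \emph{admissible} if its last entry is at least $2$. We write $\{k\}_i$ for $i$ copies of $k$, and $\Z_{(2)}$ for the ring of rational numbers with odd denominator.

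\subsection{Multiple mixed values}

For an admissible string $\bfs$ with entries $k_1,\dots,k_r$, Xu and Zhao \cite{XZ} define the \emph{multiple mixed value} (MMV)
\[
M(\bfs)=\sum_{0<n_1<\dots<n_r}\frac{2^r}{n_1^{k_1}\cdots n_r^{k_r}},
\]
where the parity of $n_i$ is the signature of the $i$-th entry. Up to powers of $2$, the strings with only even entries give the multiple zeta values, and those with only odd entries give Hoffman's multiple $t$-values \cite{Ho}. Let $\MMV_w$ be the $\Q$-span of the MMVs of weight $w$. The dimension theorem of \cite[Theorem 7.1]{XZ} is
\begin{equation}\label{XZbound}
\dim_\Q\MMV_w\le F_w-1 .
\end{equation}
The generators used there are products of Euler sums. They are not MMVs, and the argument gives no information on denominators.

Each MMV has a motivic version $M^\fm(\bfs)$, recalled in Section \ref{sec:mot}. Every linear relation among the $M^\fm(\bfs)$ holds for the real numbers $M(\bfs)$. A superscript $\fm$ on a space denotes its motivic version.

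\subsection{Main results}

Let $\cK$ be the set of sequences of $1$'s and $2$'s, including the empty one, and let $\cK_2$ be the subset of those ending in $2$. We regard $\bfk\in\cK$ as a string of even entries, and write $\check\bfk$ for the same sequence with all entries odd. For $w\ge2$ put
\begin{align*}
\bfB_w&=\big\{(\{1\}_i,\check\bfk): i\ge0,\ \bfk\in\cK_2,\ i+|\bfk|=w\big\},\\
\bfB'_w&=\big\{(\bfl,\check2):\bfl\in\cK,\ |\bfl|=w-2\big\}\cup
\big\{(\{1\}_i,\check1,\bfk): i\ge0,\ \bfk\in\cK_2,\ i+|\bfk|=w-1\big\}.
\end{align*}
Since $\cK$ has $F_n$ elements of weight $n$, each of these sets has $F_0+\dots+F_{w-2}=F_w-1$ elements.

\begin{thm}\label{thm:A}
Let $w\ge 2$, and let $\bfB$ be $\bfB_w$ or $\bfB'_w$. The values $M^\fm(\bfs)$, $\bfs\in\bfB$, form a basis of the $\Z_{(2)}$-module spanned by all motivic MMVs of weight $w$. In particular, every MMV of weight $w$ is a linear combination of the $F_w-1$ numbers $M(\bfs)$, $\bfs\in\bfB$, with rational coefficients whose denominators are odd.
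\end{thm}

For $\bfB_w$ the ring $\Z_{(2)}$ is best possible, since every odd denominator occurs in some weight (Remark \ref{re:sharp}).

By Theorem \ref{thm:A}, one odd summation index is enough to produce all MMVs. Even indices behave differently. Let $\MMV_{w,j}$ be the $\Q$-span of the MMVs of weight $w$ with at most $j$ even summation indices, in any positions. Put
\begin{align*}
\bfC_{w,0}&=\big\{(\check\bfl,\check c):\bfl\in\cK,\ c\in\{2,3\},\ |\bfl|+c=w\big\},\\
\bfC_{w,i}&=\big\{(\{1\}_i,\check1,\check\bfk):\bfk\in\cK_2,\ i+|\bfk|=w-1\big\}\qquad(i\ge1).
\end{align*}

\begin{thm}\label{thm:B}
For $w\ge2$ and $0\le j\le w-2$,
\[
\dim_\Q\MMV_{w,j}\le\dim_\Q\MMV^\fm_{w,j}=F_w-F_{w-j-2}.
\]
The values $M^\fm(\bfs)$ with $\bfs\in\bfC_{w,0}\cup\dots\cup\bfC_{w,j}$ form a $\Q$-basis of $\MMV_{w,j}^\fm$.
\end{thm}

For $j=0$ the dimension is $F_{w-1}$, the value predicted by Hoffman \cite{Ho} for multiple $t$-values, and $\bfC_{w,0}$ is the basis proposed by Saha \cite{Sa}. The dimension reaches the bound \eqref{XZbound} exactly when $j\ge w-3$.

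\subsection{Earlier work}

Proving motivic independence by reduction modulo $2$ goes back to Deligne \cite{De} and Brown \cite{Br}. Charlton \cite{Ch} proved that Saha's elements are motivically independent, and we use this for the lower bound in Theorem \ref{thm:B}. He also showed that the regularized $t$-values with entries $1$ and $2$ form a $\Q$-basis of the motivic Euler sums. Machida \cite{Ma} recently found a convergent $\Q$-basis indexed by $\cK$.

Hirose and Sato \cite{HS} reduce Euler sums to a basis by confluence relations. With relations of the same kind, Hirose \cite{Hi} proved that Hoffman's elements span the multiple zeta values over $\Z_{(2)}$. Theorem \ref{thm:A} is the counterpart of that result for MMVs. It needs more than a $\Z_{(2)}$-basis of Euler sums, because two MMVs with the same exponents are congruent modulo $2$ in the lattice of Euler sums. Section \ref{sec:MMV2} deals with this point.

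The idea of controlling denominators by the $\ell$-adic Galois action appears in the work of Alekseev, Podkopaeva and \v Severa \cite{APS} on associators. The study of the graded Galois action on pro-$\ell$ fundamental groups is due to Ihara \cite{Ih} and Deligne \cite{De89}.

Section \ref{sec:mot} collects the facts we quote. Sections \ref{sec:ES2} and \ref{sec:MMV2} construct linear forms with integral values on Euler sums and on MMVs, and compute them modulo $2$. Theorem \ref{thm:A} is proved in Section \ref{sec:bases}, and Theorem \ref{thm:B} in Section \ref{sec:dim}.

\section{Motivic Multiple Mixed Values}\label{sec:mot}

\subsection{Algebraic set-up}

In our iterated integrals over $[0,1]$, the leftmost form is the one nearest to $0$. Let $\fT=\Q\langle e_0,e_1,e_{-1}\rangle$, graded by length, which we call weight. It is paired with words in differential forms by making $e_a$ dual to $dt/(t-a)$. The letters
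\[
x=e_0,\qquad y=-\tfrac12(e_1+e_{-1}),\qquad z=\tfrac12(e_{-1}-e_1)
\]
are then dual to
\[
\omega_0=\frac{dt}t,\qquad \omega_+=\frac{2t\,dt}{1-t^2},\qquad \omega_-=\frac{2\,dt}{1-t^2}.
\]
In a word in $x,y,z$, call an occurrence of $y$ or $z$ \emph{even} or \emph{odd} according to the parity of the number of $z$'s up to and including it. We identify the word
\[
a_1x^{k_1-1}\cdots a_rx^{k_r-1}\qquad(a_i\in\{y,z\})
\]
with the string $\bfs$ whose $i$-th entry is $k_i$ and has the parity of $a_i$ as signature. Let $v(\bfs)$ be the dual word in $\omega_0,\omega_\pm$. Expanding in power series gives $M(\bfs)=\int_0^1v(\bfs)$ for admissible $\bfs$. We write $\langle f,\bfs\rangle=\langle f,v(\bfs)\rangle$ for the coefficient of $\bfs$ in $f\in\fT$.

We use two lattices in $\fT\otimes\Q_2$, one for Euler sums and one for MMVs:
\[
\cE=\Z_2\langle e_0,e_1,e_{-1}\rangle\ \subset\ \Lambda=\Z_2\langle x,y,z\rangle .
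\]
Let $\tau$ be the automorphism fixing $e_0$ and exchanging $e_1$ and $e_{-1}$. For a polynomial $\psi$, define a derivation $D_\psi$ and an operator $\partial_\psi$ by
\[
D_\psi e_0=0,\quad D_\psi e_1=[\psi,e_1],\quad D_\psi e_{-1}=[\tau\psi,e_{-1}],\qquad
\partial_\psi f=D_\psi f+f\psi .
\]
Write $\psi=\psi^++\psi^-$ for the parts of even and odd degree in $z$. Checking on generators gives
\begin{gather}
[\partial_\varphi,\partial_\psi]=\partial_{\{\varphi,\psi\}},\qquad
\{\varphi,\psi\}:=D_\varphi\psi-D_\psi\varphi+[\psi,\varphi],\label{bracket}\\
\partial_{e_1}f=fe_1,\qquad \partial_\psi(fe_1)=(\partial_\psi f)e_1,\label{central}\\
D_\psi x=0,\qquad D_\psi y=[\psi^+,y]+[\psi^-,z],\qquad D_\psi z=[\psi^+,z]+[\psi^-,y].\label{xyz}
\end{gather}
Thus $\partial_\psi$ preserves $\cE$ if $\psi\in\cE$, and preserves $\Lambda$ if $\psi\in\Lambda$. In both cases the construction can be reduced modulo $2$.

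\subsection{The motivic input}

Let $X=\mathbb P^1\setminus\{0,\pm1,\infty\}$, and let $\dch$ be the straight path between the standard tangential base points at $0$ and $1$. The unipotent fundamental groupoid of $X$ is a pro-object of the category of mixed Tate motives over $\Z[1/2]$. Its Betti, de Rham and $\ell$-adic realizations are the usual ones \cite[\S\S4--5]{DG}.

For a linear combination $v$ of words, the motivic iterated integral $I^\fm(v)$ is the function $p\mapsto\langle p(\dch),v\rangle$ on the scheme of tensor isomorphisms $p$ from the Betti to the de Rham fiber functor. Evaluating at the comparison isomorphism gives $\int_0^1v$. We put $M^\fm(\bfs)=I^\fm(v(\bfs))$.

Let $\mathcal H_w$ be the span of the $I^\fm(v)$ of weight $w$. Its dual space is
\[
V_w=\{f\in\fT_w:\ \langle f,v\rangle=0\text{ whenever }I^\fm(v)=0\},\qquad V=\bigoplus_wV_w .
\]
We quote the following facts.
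\begin{enumerate}
\item[(F1)] The graded Lie algebra $\fg$ of the unipotent motivic Galois group is free on generators $\sigma_1,\sigma_3,\sigma_5,\dots$, one in each odd weight. It acts on $\fT$ and preserves $V$. An element $\sigma\in\fg$ acts by $\partial_\psi$, where $\psi=\sigma\cdot1$ is a Lie polynomial. We normalize $\sigma_1\cdot 1=e_{-1}$. See \cite[\S\S2, 5]{DG}.
\item[(F2)] If $\sigma\in\fg$ has weight at least $2$, then $\psi=\sigma\cdot1$ satisfies
\[
\psi(2a,b,b)=\psi(a,b,0)=-\psi(b,a,0),
\]
where the arguments replace $e_0,e_1,e_{-1}$. These are the distribution and duality relations. They express functoriality for the maps $t\mapsto t^2$, $t$, $1-t$ from $X$ to $\mathbb P^1\setminus\{0,1,\infty\}$. See \cite[\S5]{DG}.
\item[(F3)] The map $U(\fg)\to V$, $u\mapsto u\cdot1$, is injective, and $\dim V_w=F_w$. See \cite{De}.
\end{enumerate}
By (F1), the Hilbert series of $U(\fg)$ is $1+t/(1-t-t^2)$. Hence
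\begin{equation}\label{dimU}
\dim U(\fg)_n=F_{n-1}\qquad(n\ge1).
\end{equation}

Set $V^+=(V+\fT e_1)\otimes\Q_2$. By (F1) and \eqref{central}, this space is stable under $\fg$ and under $\partial_z=\frac12(\sigma_1-\partial_{e_1})$. Call $v$ \emph{regular at $1$} if $\langle\fT e_1,v\rangle=0$. This holds for $v(\bfs)$ when $\bfs$ is admissible. By definition,
\begin{equation}\label{Vplus}
f\in V^+,\quad v\text{ regular at }1,\quad I^\fm(v)=0\quad\Longrightarrow\quad\langle f,v\rangle=0 .
\end{equation}

\section{Euler Sums Modulo Two}\label{sec:ES2}

Let $\fA=\F_2\langle\alpha,\beta\rangle$ be the free algebra on generators of weights $1$ and $2$, so that $\dim\fA_w=F_w$. Let it act on $\cE/2\cE$ by
\[
\alpha\cdot f=\partial_{e_{-1}}f,\qquad \beta\cdot f=\partial_{[e_0+e_1,\,e_{-1}]}f .
\]
Both operators preserve the ideal $(e_1)$, and both derivations vanish modulo this ideal. Therefore
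\begin{equation}\label{anti}
u\longmapsto (u\cdot1)|_{e_1=0}
\end{equation}
is the anti-homomorphism with $\alpha\mapsto e_{-1}$ and $\beta\mapsto[e_0,e_{-1}]$. It is injective, because the leading words $e_{-1}$ and $e_0e_{-1}$ generate a free monoid.

\begin{pro}\label{pro:ES}
The image of $(V_w\otimes\Q_2)\cap\cE$ in $\cE/2\cE$ is $\fA_w\cdot1$.
\end{pro}

\begin{proof}
We compose paths from left to right. Let $\pi$ be the pro-$2$ fundamental group of $X(\mathbb C)$ at the tangential base point $0$. It is free on three loops $\gamma_0,\gamma_1,\gamma_{-1}$. Here $\gamma_0$ is the small positive loop at $0$, and $\gamma_1$ is the small positive loop at $1$ transported along $\dch$. The third is $\gamma_{-1}=\rho\gamma_1'\rho^{-1}$, where $\gamma_1'$ is the image of $\gamma_1$ under $t\mapsto-t$ and $\rho$ is the positive half-turn at $0$.

Identify $R=\Z_2[[\pi]]$ with the completion of $\cE$ by $\gamma_a=1+e_a$, and let $I$ be its augmentation ideal. The group $\mathrm{Gal}(\overline\Q/\Q)$ acts on the module of paths $R\cdot\dch$ and preserves the $I$-adic filtration. We identify this module with $R$. Let $N\subset R$ be the $\Z_2$-span of the orbit of $\dch$, and let $\overline N$ be its image modulo $2$.

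\emph{Step 1: the weight $n$ part of an element of $N\cap I^n$ lies in $V_n\otimes\Q_2$.}
Suppose $I^\fm(v)=0$, with $v$ of weight $n$. A Galois element $g$ is a tensor automorphism of the $2$-adic fiber functor, which is the Betti functor tensored with $\Q_2$. Fix an embedding $\Q_2\subset\mathbb C$, and compose $g$ with the comparison isomorphism. Evaluating $I^\fm(v)$ at this point gives $\int_{g(\dch)}v=0$. By linearity, $\int_mv=0$ for all $m\in N$. If $m\in I^n$ has weight $n$ part $f$, then $\int_mv=(2\pi i)^n\langle f,v\rangle$. Hence $\langle f,v\rangle=0$.

\emph{Step 2: the associated graded space $\operatorname{gr}\overline N$ contains $\fA\cdot1$.}
Complex conjugation $c$ fixes $\dch$, inverts $\gamma_0$ and $\gamma_1$, and sends $\gamma_{-1}$ to $\gamma_0^{-1}\gamma_{-1}^{-1}\gamma_0$. So $c-1$ induces on $\operatorname{gr}(R/2R)=\cE/2\cE$ the derivation
\[
\delta e_0=e_0^2,\qquad \delta e_1=e_1^2,\qquad \delta e_{-1}=\theta:=e_{-1}^2+[e_0,e_{-1}].
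\]

Next choose $g$ with $g(\sqrt{-1})=\sqrt{-1}$ and $g(\sqrt2)=-\sqrt2$. The value $\chi$ of the cyclotomic character at $g$ is $1$ modulo $4$. Write $g(\dch)=h\cdot\dch$ and $g(\rho)=\gamma_0^{k}\rho$. The exponent $k$ is even, since $g$ fixes $\sqrt{-1}$. The standard formulas for the action on inertia generators \cite{De89,Ih} give
\[
g(\gamma_0)=\gamma_0^\chi,\qquad g(\gamma_1)=h\gamma_1^\chi h^{-1},\qquad
g(\gamma_{-1})=(\gamma_0^k\tilde h)\,\gamma_{-1}^\chi\,(\gamma_0^k\tilde h)^{-1}.
\]
Here $\tilde h$ is the image of $h$ under $t\mapsto-t$, conjugated by $\rho$.

The class of $h$ in $H_1(X,\F_2)$ is read off from the double covers $\sqrt t$, $\sqrt{1-t}$, $\sqrt{1+t}$. The leading coefficients of $t$, $1-t$, $1+t$ are $1,1,1$ at the start of $\dch$ and $1,1,2$ at its end. Since $g$ moves $\sqrt2$, we get $h\equiv1+e_{-1}$ and $\tilde h\equiv1+e_1$ modulo $(2,I^2)$. Also $\gamma_a^\chi\equiv\gamma_a$ modulo $(2,I^4)$, and $\gamma_0^k\equiv1$ modulo $(2,I^2)$. It follows that $g-1$ induces $\alpha=\partial_{e_{-1}}$ on $\cE/2\cE$.

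Thus $\operatorname{gr}\overline N$ contains $1$ and is stable under $\alpha$ and $\delta$. In characteristic two, the derivation $[\delta,D_{e_{-1}}]$ sends $e_0,e_1,e_{-1}$ to $0$, $[\theta,e_1]$, $[\tau\theta,e_{-1}]$. Hence $[\delta,\alpha]=\partial_\theta$. In the same way $\alpha^2=\partial_{e_{-1}^2+[e_1,e_{-1}]}$. The sum of these two operators is $\beta$, which proves Step 2.

\emph{Step 3: lifting.}
Let $N_n$ and $\overline N_n$ be the images of $N$ and $\overline N$ modulo $I^{n+1}$. By Step 1, $N_n$ is free of rank at most $F_0+\dots+F_n$. By Step 2 and the injectivity of \eqref{anti}, $\dim\overline N_n\ge F_0+\dots+F_n$. So the surjection $N_n/2N_n\to\overline N_n$ is bijective for every $n$.

Let $u\in\fA_w$ with $w\ge1$. By Step 2 there is $m\in N$ with $m\equiv u\cdot1$ modulo $(2,I^{w+1})$. Its image in $\overline N_{w-1}$ is zero, so $m-2m'\in I^w$ for some $m'\in N$. By Step 1, the weight $w$ part of $m-2m'$ is a lift of $u\cdot 1$ to $(V_w\otimes\Q_2)\cap\cE$. This proves one inclusion. The other follows because both spaces have dimension $F_w$.
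\end{proof}

Put $\alpha_n=\operatorname{ad}(\beta)^n\alpha\in\fA_{2n+1}$.

\begin{cor}\label{cor:Lie}
For every $n\ge1$ there is $\psi_n\in\cE\cap(\fg_{2n+1}\otimes\Q_2)\cdot1$ whose reduction modulo $2$ is $\alpha_n\cdot1$.
\end{cor}

\begin{proof}
Let $w=2n+1$. By (F3), the lattice $\cE\cap(\fg_w\otimes\Q_2)\cdot1$ has rank $\dim\fg_w$. It is saturated in $\cE$. By Proposition \ref{pro:ES}, its reduction is therefore $L\cdot1$ for a subspace $L\subset\fA_w$ of dimension $\dim\fg_w$.

Give each free algebra the coproduct for which its generators are primitive. The elements of $L\cdot 1$ are primitive by (F1), and \eqref{anti} is an injective map of coalgebras. So $L$ consists of primitive elements. The primitive elements of $\fA$ form the free restricted Lie algebra on $\alpha,\beta$, which is spanned by the $2^k$-th powers of homogeneous Lie polynomials. As $w$ is odd, $L$ consists of Lie polynomials.

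By Lazard elimination, the free Lie algebra on $\alpha,\beta$ is the direct sum of $\F_2\beta$ and the free Lie algebra on $\alpha_0,\alpha_1,\dots$. Its weight $w$ part thus has dimension $\dim\fg_w$, and must equal $L$. In particular $\alpha_n\in L$.
\end{proof}

\section{Multiple Mixed Values Modulo Two}\label{sec:MMV2}

We now pass from $\cE$ to $\Lambda$. Define a second action of $\fA$, on $\Lambda/2\Lambda=\F_2\langle x,y,z\rangle$, by
\[
\alpha*f=\partial_zf,\qquad \beta*f=\partial_{[x,\,y+z]}f .
\]
The operator $\alpha$ preserves the degree in $x$, and $\beta$ raises it by one. Let $g\in\Lambda/2\Lambda$ be homogeneous of degree $n$ in $x$. We say that $f\in\Lambda$ has \emph{initial form} $g$, in degree $n$, if modulo $2$ the difference $f-g$ involves only words of degree greater than $n$ in $x$.

\begin{pro}\label{pro:half}
Put $s_0=z$ and $s_n=\psi_n/2$ for $n\ge1$. Then $s_n\in\Lambda$, and $s_n$ has initial form $\alpha_n*1$.
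\end{pro}

\begin{proof}
The case $n=0$ is clear, so let $n\ge1$. Use the generators $x$, $b=e_1$, $d=e_{-1}-e_1$ of $\cE$. Then $b=-y-z$ and $d=2z$.

We first work in $\cE/2\cE$, where $\tau b=b+d$ and $\tau d=d$. Let $J$ be the ideal generated by $d$. For any $\psi$,
\[
D_\psi b=[\psi,b],\qquad D_\psi d=[\psi+\tau\psi,b]+[\tau\psi,d].
\]
If $\psi\in J$, then $\psi+\tau\psi\in J^2$, and so $D_\psi d\in J^2$. For $\varphi=[e_0+e_1,e_{-1}]$ we have $\varphi\equiv[x,b]$ modulo $J$ and $\varphi+\tau\varphi=[x,d]$. Hence $D_\varphi d\equiv[x,[b,d]]$ modulo $J^2$. Moreover $\{\varphi,b\}=0$ by \eqref{central}.

It follows from \eqref{bracket} that $\alpha_n\cdot1\equiv P_n(x,b,d)$ modulo $J^2$, where
\begin{equation}\label{rec}
P_0=d,\qquad P_{k+1}=\Theta P_k+[x,[P_k,b]]+[P_k,[x,b]],
\end{equation}
and $\Theta$ is the derivation $x\mapsto0$, $b\mapsto[[x,b],b]$, $d\mapsto[x,[b,d]]$. The polynomial $P_n$ is linear in $d$ and has degree $n$ in $x$.

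In $\Lambda/2\Lambda$ we have $b=y+z$. Formula \eqref{xyz} gives $D_\psi b=[\psi,b]$ and $D_{[x,b]}z=[x,[b,z]]$. So the elements $\alpha_k*1$ satisfy the recursion \eqref{rec} with $z$ in place of $d$. That is,
\[
\alpha_n*1=P_n(x,b,z).
\]

Now expand $\psi_n=Q_0(x,b)+Q_1(x,b,d)+\cdots$ in $\cE$ by the degree in $d$. We have shown that $Q_0\equiv0$ and $Q_1\equiv P_n$ modulo $2$. Substituting $d=2z$ gives $s_n\in\Lambda$ and
\[
s_n\equiv \tfrac12Q_0(x,b)+P_n(x,b,z)\pmod{2\Lambda}.
\]
It remains to treat $Q_0(x,b)=\psi_n(x,b,b)$. By (F2), $Q_0(2x,b)=-Q_0(2b,x)$. Consider a word in $x,b$ of weight $2n+1$ and of degree $i\le n$ in $x$. Its coefficient in $Q_0$ is $-2^{2n+1-2i}$ times the coefficient of the word with $x$ and $b$ exchanged. The latter coefficient is even, so the former is divisible by $4$. Hence, modulo $2$, $\frac12Q_0$ involves only words of degree greater than $n$ in $x$.
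\end{proof}

\begin{thm}\label{thm:lift}
For every word $u\in\fA_w$ there is $f_u\in V^+\cap\Lambda$, of weight $w$, with initial form $u*1$.
\end{thm}

\begin{proof}
By Proposition \ref{pro:ES}, we can lift $\beta^m\cdot1$ to $\Phi_m\in(V_{2m}\otimes\Q_2)\cap\cE$. The map $\cE/2\cE\to\Lambda/2\Lambda$ kills $J$, and it intertwines the two actions of $\beta$. So $\Phi_m\equiv\beta^m*1$ modulo $2\Lambda$.

By \eqref{bracket}, $\alpha_n$ acts on $\Lambda/2\Lambda$ as $\partial_{\alpha_n*1}$. Proposition \ref{pro:half} and \eqref{xyz} now show that
\begin{equation}\label{mono}
\partial_{s_{n_1}}\cdots\partial_{s_{n_l}}\Phi_m\in V^+\cap\Lambda
\quad\text{has initial form}\quad \alpha_{n_1}\cdots\alpha_{n_l}\beta^m*1 .
\end{equation}
Here we take $\Phi_0=1$. Using $\beta\alpha_n=\alpha_{n+1}+\alpha_n\beta$, write $u$ as a sum of monomials $\alpha_{n_1}\cdots\alpha_{n_l}\beta^m$ with the same degrees in $\alpha$ and $\beta$ as $u$. Let $f_u$ be the corresponding sum of the elements \eqref{mono}.
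\end{proof}

We use initial forms through the following lemma.

\begin{lem}\label{lem:crit}
Let $\bfB$ be a finite set of strings, and let $(f_\nu)$ be a family in $\Lambda$ with initial forms $(g_\nu)$. Suppose that the columns of the matrix $(\langle g_\nu,\bfs\rangle)_{\nu,\,\bfs\in\bfB}$ are linearly independent over $\F_2$. Let $c_\bfs\in\Q$.

If $\sum_\bfs c_\bfs\langle f_\nu,\bfs\rangle\in\Z_2$ for all $\nu$, then all $c_\bfs$ lie in $\Z_{(2)}$. If all these sums vanish, then all $c_\bfs$ vanish.
\end{lem}

\begin{proof}
Suppose the first claim fails. After multiplying by a positive power of $2$, all the sums lie in $2\Z_2$, all $c_\bfs$ lie in $\Z_{(2)}$, and some $c_\bfs$ is a unit. Let $n$ be the largest degree in $x$ of a string with unit coefficient. Then for all $\nu$,
\[
\sum_{\deg_x\bfs=n}c_\bfs\langle g_\nu,\bfs\rangle=0\quad\text{in }\F_2 .
\]
Indeed, if $g_\nu$ is in degree $n$, this is the reduction of $\sum_\bfs c_\bfs\langle f_\nu,\bfs\rangle$. Otherwise every term is zero. This contradicts the independence of the columns. The second claim follows by applying the first to $2^{-k}c_\bfs$ for all $k$.
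\end{proof}

\section{Two Integral Bases}\label{sec:bases}

\subsection{Insertion rules}

The words that begin with $x$ or contain $xx$ span a subspace of $\Lambda/2\Lambda$ which is stable under $\alpha$ and $\beta$. We work in the quotient. Its basis consists of the strings with entries in $\{1,2,\check1,\check2\}$, and the polynomial $1$ is the empty string $\emptyset$.

\begin{lem}\label{lem:rules}
In this quotient, $\alpha*\bfs$ is the sum of the strings obtained by one of the following moves, where an even entry is imagined in front of $\bfs$:
\begin{itemize}
\item insert $1$ or $\check1$ between two adjacent entries of opposite signatures;
\item append an entry of value $1$ with the signature opposite to that of the last entry.
\end{itemize}
Likewise $\beta*\bfs$ is the sum of the strings obtained by one of the following moves:
\begin{itemize}
\item raise an entry of $\bfs$ from value $1$ to value $2$, keeping its signature, and insert $1$ or $\check1$ immediately before or after it;
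\item append $2$ or $\check2$.
\end{itemize}
\end{lem}

\begin{proof}
By \eqref{xyz}, the derivation part of $\alpha$ is $y\mapsto0$, $z\mapsto yz+zy$. The letter $z$ marks a change of signature, so this gives the first move. Right multiplication by $z$ gives the second.

The derivation part of $\beta$ is $y\mapsto[x,yy+zz]$, $z\mapsto[x,yz+zy]$. Applied to the letter of the $i$-th entry, it inserts $1$ or $\check 1$ before that entry and raises the $(i-1)$-th or the $i$-th entry. Right multiplication by $x(y+z)$ raises the last entry and appends $1$ or $\check1$. Right multiplication by $(y+z)x$ appends $2$ or $\check2$.
\end{proof}

No move deletes an entry, lowers an entry, or changes a signature. This justifies the further quotients taken below. We also use the identity, valid modulo $2$ for $\bfk\in\cK$,
\begin{equation}\label{tele}
\sum_{\bfk=(\bfa,1,\bfb)}\big((\bfa,2,1,\bfb)+(\bfa,1,2,\bfb)\big)=(2,\bfk)+(\bfk,2).
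\end{equation}
To prove it, extend the sum to the entries $2$ of $\bfk$, which contribute zero. The extended sum telescopes.

For $\bfk\in\cK$, let $u_\bfk\in\fA$ be the word obtained by writing $\alpha$ for $1$ and $\beta$ for $2$. Every word other than a power of $\alpha$ is uniquely $u_\bfk\alpha^j$ with $\bfk\in\cK_2$ and $j\ge0$.

\subsection{At most one change of parity}

\begin{pro}\label{pro:B}
Let $\bfk\in\cK_2$ and $j\ge0$. Among the strings $(\{1\}_i,\check\bfl)$ with $i\le j$ and $\bfl\in\cK_2$, exactly one occurs in $u_\bfk\alpha^j*\emptyset$, namely $(\{1\}_j,\check\bfk)$.
\end{pro}

\begin{proof}
Work modulo the strings containing an even $2$, or an even entry after an odd one. We have $\alpha*\emptyset=(\check1)$ and $\beta*\emptyset=(\check2)$. For nonempty $\bfl\in\cK$, Lemma \ref{lem:rules} and \eqref{tele} give
\begin{align*}
\alpha*(\{1\}_i,\check\bfl)&=(\{1\}_i,\check1,\check\bfl)+(\{1\}_{i+1},\check\bfl),\\
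\beta*(\{1\}_i,\check\bfl)&=(\{1\}_i,\check2,\check\bfl)+
\begin{cases}(\{1\}_{i+1},\check2,\check\bfb)&\text{if }\bfl=(1,\bfb),\\ 0&\text{otherwise.}\end{cases}
\end{align*}
For $j\ge1$ it follows that $\alpha^j*\emptyset=\sum_{i<j}\binom{j-1}{i}(\{1\}_i,\{\check1\}_{j-i})$. So for every $j\ge0$, the element $\beta\alpha^j*\emptyset$ is $(\{1\}_j,\check2)$ plus strings which contain $\check2$ and end in $\check1$. The span of the latter strings is stable under both operators, and we discard it.

Each further $\alpha$ or $\beta$ places $\check1$ or $\check2$, respectively, in front of the odd entries, up to strings with more even entries. This proves the claim.
\end{proof}

\subsection{Exactly one odd index}

For $\bfl\in\cK$, let $\lambda(\bfl)$ be the number of $2$'s at the beginning of $\bfl$, and let $\overline\bfl$ be the reversal of $\bfl$.

\begin{pro}\label{pro:Bprime}
\emph{(i)} Let $\bfk\in\cK_2$. No string $(\{1\}_i,\check1,\bfl)$ with $\bfl\in\cK_2$ occurs in $u_\bfk*\emptyset$. For $j\ge1$, exactly one such string with $i\le j-1$ occurs in $u_\bfk\alpha^j*\emptyset$, namely $(\{1\}_{j-1},\check1,\bfk)$.

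\emph{(ii)} Let $\bfl\in\cK$. Among the strings $(\bfa,\check2)$ with $\bfa\in\cK$ and $\lambda(\bfa)\le\lambda(\bfl)$, exactly one occurs in $u_{\overline\bfl}\,\beta*\emptyset$, namely $(\bfl,\check2)$.
\end{pro}

\begin{proof}
(i) Work modulo the strings with two or more odd entries, and the strings containing an entry of value $2$ with no odd entry before it. Then $\alpha*\emptyset=(\check1)$ and $\beta*\emptyset=0$. For $\bfl\in\cK$,
\begin{align*}
\alpha*(\{1\}_i,\check1,\bfl)&=(\{1\}_i,\check1,1,\bfl)+(\{1\}_{i+1},\check1,\bfl),\\
\beta*(\{1\}_i,\check1,\bfl)&=(\{1\}_i,\check1,2,\bfl).
\end{align*}
The first claim follows from $\beta*\emptyset=0$. For $j\ge1$, the element $\beta\alpha^j*\emptyset$ is $(\{1\}_{j-1},\check1,2)$ plus strings ending in an even $1$. The latter span a stable subspace. We conclude as in Proposition \ref{pro:B}.

(ii) Work modulo the strings in which some entry follows an odd entry. Then
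\[
\alpha*(\{2\}_m)=(\{2\}_m,\check1),\qquad \beta*(\{2\}_m)=(\{2\}_{m+1})+(\{2\}_m,\check2).
\]
For $\bfa\in\cK$ and $c\in\{1,2\}$,
\[
\alpha*(\bfa,\check c)=(\bfa,1,\check c),\qquad
\beta*(\bfa,\check c)=(\bfa,2,\check c)+(2,\bfa,\check c)+\delta_{c,1}\,(\bfa,1,\check2).
\]
By induction, $\beta^{m+1}*\emptyset=(\{2\}_{m+1})+(\{2\}_m,\check2)$. This settles the case $\bfl=(\{2\}_m)$.

Otherwise $\bfl=(\{2\}_m,1,\bfb)$, and
\[
u_{\overline\bfl}\,\beta*\emptyset=u_{\overline\bfb}*\big((\{2\}_{m+1},\check1)+(\{2\}_m,1,\check2)\big).
\]
The strings beginning with $\{2\}_{m+1}$ span a stable subspace. Modulo this subspace, the right-hand side is $(\{2\}_m,1,\bfb,\check2)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Consider the square matrix $(\langle u*1,\bfs\rangle)$ over $\F_2$, where $u\ne\alpha^w$ runs over the words of weight $w$ and $\bfs$ runs over $\bfB$. For $\bfB=\bfB_w$ it is unitriangular in a suitable order, by Proposition \ref{pro:B}.

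For $\bfB=\bfB'_w$, split the rows according to the last letter of $u$, and the columns according to the two parts of $\bfB'_w$. By Proposition \ref{pro:Bprime}, the matrix is block triangular with unitriangular diagonal blocks.

So in both cases Lemma \ref{lem:crit} applies to the elements $f_u$ of Theorem \ref{thm:lift}. Together with \eqref{Vplus}, it shows that the $M^\fm(\bfs)$, $\bfs\in\bfB$, are linearly independent.

We have $\sigma_1=-2\partial_y-\partial_{e_1}$ and $D_yy=0$. By \eqref{central},
\begin{equation}\label{ypower}
\sigma_1^i\cdot1\equiv(-2y)^i\pmod{\fT e_1}\qquad(i\ge0).
\end{equation}
Thus the nonzero linear form $\sigma_1^w\cdot1$ on $\mathcal H_w$ vanishes on $\MMV_w^\fm$. Hence $\dim\MMV^\fm_w\le F_w-1$, and our elements form a $\Q$-basis.

Finally, let $v$ be a $\Z$-linear combination of words in $\omega_0,\omega_\pm$ which is regular at $1$ and satisfies $I^\fm(v)\in\MMV_w^\fm$. The word of any MMV of weight $w$ is an example. Write $I^\fm(v)=\sum_{\bfs\in\bfB}c_\bfs M^\fm(\bfs)$. By \eqref{Vplus},
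\[
\sum_\bfs c_\bfs\langle f_u,\bfs\rangle=\langle f_u,v\rangle\in\Z_2
\]
for all $u$. Lemma \ref{lem:crit} gives $c_\bfs\in\Z_{(2)}$.
\end{proof}

The proof also gives an integral form of the statement in \cite[\S7]{XZ} that $\log(2)M(\bfs)$ is a $\Q$-linear combination of MMVs.

\begin{cor}\label{cor:log}
For every admissible string $\bfs$ of weight $w$, the number $2\log(2)M(\bfs)$ is a $\Z_{(2)}$-linear combination of MMVs of weight $w+1$.
\end{cor}

\begin{proof}
By the dimension count above, $\MMV^\fm_n$ is the kernel on $\mathcal H_n$ of the ring homomorphism given by the group-like series $\exp(\sigma_1)\cdot1$, for every $n\ge2$. Hence $I^\fm(\omega_--\omega_+)M^\fm(\bfs)$ lies in $\MMV^\fm_{w+1}$. It equals $I^\fm(v)$, where $v$ is the shuffle product of $v(\bfs)$ with $\omega_--\omega_+=2\,dt/(1+t)$. This $v$ is regular at $1$, so the last paragraph of the preceding proof applies.
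\end{proof}

\begin{exa}
In weight three, $\bfB_3$ gives the values
\[
M(\check1,\check2)=\tfrac12\pi^2\log2-\tfrac74\zeta(3),\qquad
M(1,\check2)=\tfrac72\zeta(3)-\tfrac12\pi^2\log2 .
\]
Write $\Sigma$ for their sum. The other MMVs are
\[
M(\check3)=M(\check1,2)=\Sigma,\qquad M(3)=\tfrac17\Sigma,\qquad M(1,2)=\tfrac27\Sigma .
\]
Moreover $2\log(2)M(\check2)=2M(\check1,\check2)+M(1,\check2)$, which illustrates the factor $2$ in Corollary \ref{cor:log}.
\end{exa}

\begin{re}\label{re:sharp}
The evaluations of $\zeta(\{2\}_n)$ and $t(\{2\}_n)$ (see \cite{Ho}) give
\[
M(\{2\}_n)=\frac1{2n+1}\,M(\{\check2\}_n).
\]
This identity is motivic, since the stuffle relations make both sides rational multiples of $\zeta^\fm(2)^n$. As $(\{\check2\}_n)\in\bfB_{2n}$, every odd denominator occurs for the bases $\bfB_w$.
\end{re}

\section{Dimension Computation for Few Even Indices}\label{sec:dim}

Fix $w\ge2$. For $1\le i\le w-1$ put
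\[
W_i=U(\fg)_{w-i}\,\sigma_1^i\cdot1\subset V_w .
\]
These spaces decrease with $i$. By (F3) and \eqref{dimU}, $\dim W_i=F_{w-i-1}$.

\begin{pro}\label{pro:upper}
For $0\le j\le w-2$, the space $W_{j+1}$ annihilates $\MMV^\fm_{w,j}$.
\end{pro}

\begin{proof}
Let $\fT^{>j}$ be the span of the words with more than $j$ even occurrences of $y$ or $z$. We claim that every $\partial_\psi$ preserves $\fT^{>j}$.

Right multiplication does not change the parities of the letters already present. By \eqref{xyz}, $D_\psi$ replaces one letter $a\in\{y,z\}$ by words which contain $y$ or $z$, and whose degree in $z$ is congruent to that of $a$ modulo $2$. So all other letters keep their parities, and the last $y$ or $z$ of the inserted word has the parity that $a$ had. This proves the claim.

Since $y^{j+1}\in\fT^{>j}$, formulas \eqref{ypower} and \eqref{central} give $W_{j+1}\subset\fT^{>j}+\fT e_1$. Both summands pair to zero with an admissible string having at most $j$ even entries.
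\end{proof}

\begin{pro}\label{pro:lower}
For $1\le i\le w-2$, the linear forms $\langle\,\cdot\,,\bfs\rangle$ with $\bfs\in\bfC_{w,i}$ are linearly independent on $W_i$.
\end{pro}

\begin{proof}
The strings of $\bfC_{w,i}$ are the $(\{1\}_i,\check\bfk)$ with
\[
\bfk=(1,\{2\}_{n_1},\dots,1,\{2\}_{n_l}),\qquad l\ge1,\quad n_1,\dots,n_{l-1}\ge0,\quad n_l\ge1,\quad |\bfk|=w-i .
\]
For such a $\bfk$, set
\[
h_\bfk=\partial_{s_{n_1}}\cdots\partial_{s_{n_l}}\partial_z^{\,i}\,1 .
\]
By \eqref{central}, this lies in $(W_i+\fT e_1)\otimes\Q_2$. By \eqref{mono}, it lies in $\Lambda$ and has initial form $\alpha_{n_1}\cdots\alpha_{n_l}\alpha^i*1$.

Let $u$ be a word in $\fA$ and let $\bfl\in\cK_2$. The coefficient of $(\{1\}_i,\check\bfl)$ in $u\alpha^i*1$ is $1$ if $u=u_\bfl$, and $0$ otherwise. This follows from Proposition \ref{pro:B} when $u$ contains $\beta$, and from the degree in $x$ when it does not. Hence the coefficient of $(\{1\}_i,\check\bfl)$ in the initial form of $h_\bfk$ is the coefficient of $u_\bfl$ in $\alpha_{n_1}\cdots\alpha_{n_l}$.

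In the lexicographic order with $\alpha<\beta$, the first word of this product is $\alpha\beta^{n_1}\cdots\alpha\beta^{n_l}=u_\bfk$. So the matrix of the initial forms against $\bfC_{w,i}$ is unitriangular. Lemma \ref{lem:crit} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Proposition \ref{pro:upper} gives $\dim\MMV^\fm_{w,j}\le F_w-F_{w-j-2}$. The set $\bfC_{w,0}$ has $F_{w-1}$ elements. For $1\le i\le w-2$, the set $\bfC_{w,i}$ has $F_{w-i-3}=F_{w-i-1}-F_{w-i-2}$ elements. So the proposed basis has $F_w-F_{w-j-2}$ elements, all lying in $\MMV^\fm_{w,j}$. It remains to prove their independence.

Take a nontrivial relation, and let $i$ be the largest index for which a string of $\bfC_{w,i}$ occurs in it. Suppose $i\ge1$, and pair the relation with $W_i$. By Proposition \ref{pro:upper}, only the strings of $\bfC_{w,i}$ survive. This contradicts Proposition \ref{pro:lower}.

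So $i=0$. But Charlton \cite[\S7]{Ch} proved that the elements $t^\fm(k_1,\dots,k_{r-1},k_r+1)$ with all $k_\nu\in\{1,2\}$ are linearly independent. In weight $w$ these are, up to powers of $2$, the $M^\fm(\bfs)$ with $\bfs\in\bfC_{w,0}$. This contradiction proves the motivic statement. The inequality for real numbers follows by taking periods.
\end{proof}

Table \ref{tab} lists the first values.

\begin{table}[!h]
\centering
\begin{tabular}{|c|c|c|c|c|c|c|c|c|c|c|c|}\hline
$w$&2&3&4&5&6&7&8&9&10&11&12\\\hline
$\dim\MMV^\fm_{w,0}$&1&2&3&5&8&13&21&34&55&89&144\\\hline
$\dim\MMV^\fm_{w,1}$&1&2&4&6&10&16&26&42&68&110&178\\\hline
$\dim\MMV^\fm_{w,2}$&1&2&4&7&11&18&29&47&76&123&199\\\hline
$\dim\MMV^\fm_{w,3}$&1&2&4&7&12&19&31&50&81&131&212\\\hline
$\dim\MMV^\fm_{w}$&1&2&4&7&12&20&33&54&88&143&232\\\hline
\end{tabular}
\caption{Dimensions of motivic MMVs with few even summation indices.}\label{tab}
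\end{table}

\begin{re}
(i) The spanning statements and upper bounds above hold unconditionally for real numbers. The independence statements are motivic. They hold for real numbers if Grothendieck's period conjecture holds for mixed Tate motives over $\Z[1/2]$. A proof of that conjecture has very recently been announced (see the references in \cite{PC}). We have not checked it and do not use it.

(ii) Bounding the number of even indices does not isolate the alternating signatures. Our results therefore do not determine the dimensions for multiple $T$-values and multiple $S$-values in \cite[Table 1]{XZ}. Nor do they decide whether these spaces contain all multiple zeta values.
\end{re}

\end{document}
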